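\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{subsection}

\newcommand{\K}{\mathbf{K}_q}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KP}{K\!\mathcal{P}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Maps}{\underline{\mathrm{Maps}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\ft}{\mathit{ft}}
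\newcommand{\Lp}{L_{\hat p}}

\title{A rotating circle and representations over $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann proved that a finite commutative $p$-group and its Pontrjagin dual have equivalent categories of representations on finite modules over $p$-adic $K$-theory. We deduce this from two descriptions of a circle rotated by $\bZ/p$, using neither Tate vanishing nor spectral sequences. We also give short proofs of his classification of $p$-permutation modules, whose general form needs a correction, and of Mathew's theorem on generators for $\bZ/p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a power $q$ of a prime $p$. Let $\K$ be the unramified extension of $p$-complete complex $K$-theory with $\pi_*\K=\bZ_q[\beta^{\pm1}]$, where $\bZ_q=W(\mathbf{F}_q)$. Treumann \cite{T} studied actions of a finite group $G$ on $\K$-modules, that is, $\K[G]$-modules. The two simplest examples are the trivial module $\K$ and the free module $\K[G]$. For a $p$-group, each can be built from the other after reducing mod $p$:

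\begin{prop*}
If $G$ is a finite $p$-group, then $\K/p$ and $\K[G]/p$ generate the same thick subcategory of $\LMod(\K[G])$.
\end{prop*}

The reason is that, when $\bZ/p$ rotates a circle, the $K$-theory of the circle is both a cone on an endomorphism of the free module and a fiber of an endomorphism of the trivial module. Both endomorphisms are nilpotent mod $p$. The proof is in \S\ref{subsec:circle}--\S\ref{subsec:thick}.

\subsection{Duality}
\label{intro:duality}
Several theorems are announced in \cite{T}. We regard the following one \cite[\S1.5, \S3.6]{T} as the main theorem, and prove it in \S\ref{sec:duality}.

\begin{theorem*}
Let $G$ be a finite commutative $p$-group and $G^\sharp=\Hom(G,\bC^*)$. Let $M_E$ be the rank one $(G,G^\sharp)$-bimodule attached to the evaluation pairing. Then $N\mapsto \Lp(M_E\otimes_{\K[G^\sharp]}N)$ is an equivalence
\[
\LMod(\K[G^\sharp])^{\ft}\xrightarrow{\ \sim\ }\LMod(\K[G])^{\ft}
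\]
between the $\infty$-categories of modules of finite type.
\end{theorem*}

Apart from the construction of $M_E$, the proof needs only three facts about $K$-theory: Bott periodicity, the Thom isomorphism for line bundles, and the $K$-theory of $\bC P^\infty$. It gives an equivalence on all $p$-complete modules.

\subsection{Earlier proofs}
The argument in \cite{T} composes $M_E$ with a second bimodule and identifies the result with the diagonal. It relies on the Tate vanishing theorem of Greenlees and Sadofsky \cite{GS}. Finiteness is proved separately, from Evens's finite generation theorem and the homotopy fixed point spectral sequence.

Barthel, Carmeli, Schlank and Yanovski \cite{BCSY} obtain an equivalence of this kind as a case of their categorified chromatic Fourier transform. That is a far more general result, and it rests on ambidexterity and on the Fourier isomorphism of Hopkins and Lurie \cite{HL}. One can also combine Atiyah's computation of $\K^*(BG)$ with the theorem of \cite[\S5.4]{HL} that a $K(n)$-local system on $BG$ is determined by its global sections; the work is then inside that theorem and the ambidexterity behind it. Nadig \cite{N} compares Treumann's equivalence with Takai duality.

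The Proposition follows from the results of \cite{HL}, and the tools in its proof are familiar. Euler classes are used to prove Tate vanishing in \cite{GS} and unipotence results in \cite{MNN}. The reduction to $\bZ/p$ appears in \cite{Kuhn}. Passing from a compact generator to an equivalence is the Morita theory of \cite{SS,DG}. The simplification is that one circle gives compactness, generation and finiteness at the same time, and that no other input is needed. None of the theorems just mentioned is used below.

\subsection{$p$-permutation modules}
\label{intro:pperm}
A $p$-permutation module over $\K[G]$ or $\bZ_q[G]$ is a summand of $\K[X]$ or $\bZ_q[X]$, for a finite $G$-set $X$. In \S\ref{subsec:telescope} we prove the theorem of \cite[\S1.8]{T}:

\begin{theorem*}
For any finite group $G$, the indecomposable $p$-permutation modules over $\K[G]$ and over $\bZ_q[G]$ correspond bijectively, up to isomorphism, under $\pi_0$.
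\end{theorem*}

Treumann computes the endomorphism rings of permutation modules and lifts idempotents along the Atiyah--Hirzebruch filtration. Feng, Treumann and Yuan \cite{FTY} lift idempotents to the $p$-complete sphere. We use a mapping telescope, which makes it unnecessary either to compute these rings or to lift idempotents to idempotents.

There is a more general statement \cite[Theorem 4.3]{T}, about a category of equivariant vector bundles on finite $G$-sets. As printed it fails for $G=\bZ/2$ and $p$ odd: a centralizer $Z_G(c)$ must be replaced by $Z_G(c)/\langle c\rangle$. We prove the corrected statement in \S\ref{subsec:bundles}--\S\ref{subsec:traces} by elementary character theory, without the results of Bonnaf\'e and Atiyah used in \cite{T}.

\subsection{Generators}
Mathew's appendix to \cite{T} shows that, for $G=\bZ/p$, every module of finite type is built from $\K$ and $\K[G]$ by shifts and cones. His proof uses the classification of $\bZ_p[G]$-lattices and a page-by-page study of a spectral sequence. In Appendix~\ref{app} we keep his preliminary reductions and replace both of those ingredients, again using the circle. We do not revisit the theorems of \cite{T} on blocks and on the character ring.

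\subsection{Notation}
We put $\LMod(\K[G])=\mathrm{Fun}(BG,\mathrm{Mod}(\K))$. A module has \emph{finite type} if its homotopy groups are finitely generated over $\bZ_q$, and is \emph{even} if its odd homotopy groups vanish. For a $G$-space $X$ we put $\K[X]=\K\wedge\Sigma^\infty X_+$.

The cone on an endomorphism $f$ of $M$ is $M/f$. The thick subcategory generated by $M$, that is, its closure under shifts, cones and summands, is $\langle M\rangle$. The spectrum of $\K[G]$-module maps is $\Maps(M,N)$, and its $\pi_0$ is $[M,N]$. Thus $\Maps(\K[G],M)=M$ and $\Maps(\K,M)=M^{hG}$.

\section{Representations modulo $p$}

\subsection{$p$-completion}
\label{subsec:completion}
We recall the basic properties of $p$-completion \cite[\S2]{Bousfield}. A module is $p$-complete if and only if $\Hom(\bZ[1/p],-)$ and $\Ext(\bZ[1/p],-)$ vanish on its homotopy groups. The $p$-complete modules are closed under limits, and their inclusion has a left adjoint $\Lp$. The map $M\to\Lp M$ is an isomorphism mod $p$. A map between $p$-complete modules that is an isomorphism mod $p$ is an isomorphism.

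\begin{lemma*}
A module $M$ has finite type if and only if it is $p$-complete and the homotopy groups of $M/p$ are finite.
\end{lemma*}

\begin{proof}
``Only if'' is clear. Conversely, let $A=\pi_iM$. As $A/pA\subset\pi_i(M/p)$ is finite, there is a finitely generated submodule $I\subset A$ with $A/I$ divisible by $p$. Now $\Hom(\bZ[1/p],A)$ and $\Ext(\bZ[1/p],I)$ vanish, hence so does $\Hom(\bZ[1/p],A/I)$. This forces $A/I=0$.
\end{proof}

\subsection{The circle}
\label{subsec:circle}
Let $G$ have order $p$, with generator $g$. Let $L$ be the one-dimensional representation on which $g$ acts by $e^{2\pi i/p}$, and let $S\subset L$ be the unit circle. We also write $L$ for the corresponding class in $\K^0(BG)=[\K,\K]$.

\begin{lemma*}
There are exact triangles of $\K[G]$-modules
\begin{gather}
\K[G]\xrightarrow{\,1-g\,}\K[G]\longrightarrow\K[S], \label{eq:cells}\\
\K[S]\longrightarrow\K\xrightarrow{\,1-L\,}\K, \label{eq:euler}
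\end{gather}
whose unlabeled maps are induced by the inclusion of an orbit $G\to S$ and by $S\to\mathit{pt}$.
\end{lemma*}

\begin{proof}
The $p$th roots of unity cut $S$ into $p$ arcs, freely permuted by $G$, each joining a point to its translate by $g$. This gives \eqref{eq:cells}.

The cone on $S_+\to S^0$ is the one-point compactification $S^L$. A Thom class for the line bundle $L$ on $BG$ is a map of $\K[G]$-modules $\K\wedge S^L\to\K$. It is an isomorphism because it restricts to a generator on a fiber. Its restriction to the zero section is the Euler class $1-L$. This gives \eqref{eq:euler}.
\end{proof}

\subsection{Proof of the Proposition}
\label{subsec:thick}
If $f$ is a nilpotent endomorphism of $X$, then $\langle X\rangle=\langle X/f\rangle$. Indeed $X/f^n$ is an iterated extension of copies of $X/f$, and it is $X\oplus\Sigma X$ once $f^n=0$.

Suppose first that $|G|=p$. Since $g^p=1$ and $L^p=1$, both $(1-g)^p$ and $(1-L)^p$ are divisible by $p$. Since $p^2=0$ on the mod $p$ Moore spectrum, $1-g$ is nilpotent on $\K[G]/p$ and $1-L$ is nilpotent on $\K/p$. The two triangles therefore give
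\[
\langle\K[G]/p\rangle=\langle\K[S]/p\rangle=\langle\K/p\rangle.
\]

In general, choose subgroups $1=G_0\subset\cdots\subset G_n=G$, each normal of index $p$ in the next. Apply the case just proved to $G_{i+1}/G_i$, inflate to $G_{i+1}$, and induce to $G$. These functors are exact, so $\langle\K[G/G_i]/p\rangle=\langle\K[G/G_{i+1}]/p\rangle$ for every $i$. \qed

\subsection{Homotopy fixed points}
\label{subsec:fixed}

\begin{corollary*}
Let $G$ be a finite $p$-group and let $M$ be a $\K[G]$-module.
\begin{enumerate}
\item The functor $M\mapsto M^{hG}/p$ preserves direct sums.
\item $M^{hG}/p=0$ if and only if $M/p=0$.
\item If $M$ is $p$-complete, then $M^{hG}$ has finite type if and only if $M$ does.
\end{enumerate}
\end{corollary*}

\begin{proof}
Each of the following conditions on $X$ defines a thick subcategory: $\Maps(X,-)$ preserves direct sums; $\Maps(X,M)$ is zero; $\Maps(X,M)$ has finite homotopy groups. So each holds for $X=\K/p$ exactly when it holds for $X=\K[G]/p$. Now use
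\[
\Maps(\K/p,M)=\Sigma^{-1}M^{hG}/p,\qquad \Maps(\K[G]/p,M)=\Sigma^{-1}M/p,
\]
together with \S\ref{subsec:completion} for (3).
\end{proof}

\section{Duality for commutative $p$-groups}
\label{sec:duality}

In this section $G$ is a finite commutative $p$-group. Each $\phi\in G^\sharp$ defines a line bundle $L_\phi$ on $BG$.

\subsection{The $K$-theory of $BG$}
\label{subsec:atiyah}
We need an easy case of Atiyah's theorem \cite{Atiyah}, and recall its standard proof.

\begin{lemma*}
The classes $L_\phi$, for $\phi\in G^\sharp$, are a basis of $\K^*(BG)$ over $\pi_*\K$.
\end{lemma*}

\begin{proof}
If $G$ is cyclic of order $n$, then $BG$ is the circle bundle of $L^n$, where $L$ is the tautological bundle on $\bC P^\infty$. The Gysin sequence gives $\K^1(BG)=0$ and $\K^0(BG)=\bZ_q[[L-1]]/(L^n-1)$. As $n$ is a power of $p$, Weierstrass division shows that $1,L,\ldots,L^{n-1}$ is a basis. The general case follows from the K\"unneth formula, which applies because these modules are free of finite rank.
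\end{proof}

\subsection{The bimodule}
\label{subsec:bimodule}
Tensoring with complex lines defines a map $B^2\bC^*\to B\GL_1(\K)$. Treumann's bimodule $M_E$ is the rank one module classified by
\[
BG\times BG^\sharp\xrightarrow{\ E\ }B^2\bC^*\longrightarrow B\GL_1(\K),
\qquad E\big((g,\phi),(h,\psi)\big)=\phi(h).
\]
The cocycle $E$ is the cup product, under the evaluation pairing, of the tautological classes in $H^1(BG^\sharp;G^\sharp)$ and $H^1(BG;G)$. It is trivial on $BG$, and its slant product with the loop $\phi$ in $BG^\sharp$ is $\phi\in H^1(BG;\bC^*)$. Thus $M_E$ is the trivial $\K[G]$-module $\K$, on which $\phi\in G^\sharp$ acts by $L_\phi\in[\K,\K]$. (The opposite sign convention gives $L_\phi^{-1}$, which would serve equally well.)

The bimodule defines adjoint functors
\[
F:\LMod(\K[G^\sharp])\rightleftarrows\LMod(\K[G]):\Gamma,
\]
where $F(N)=M_E\otimes_{\K[G^\sharp]}N$ and $\Gamma(M)=\Maps(M_E,M)$. The underlying $\K$-module of $\Gamma(M)$ is $M^{hG}$.

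\subsection{The equivalence}
The following contains the Theorem of \S\ref{intro:duality}.

\begin{theorem*}
The functors $\Lp F$ and $\Gamma$ are inverse equivalences between $p$-complete $\K[G^\sharp]$-modules and $p$-complete $\K[G]$-modules. Both preserve finite type.
\end{theorem*}

\begin{proof}
The numbers (1)--(3) refer to the Corollary of \S\ref{subsec:fixed}.

For $N=\K[G^\sharp]$, the unit $\eta_N:N\to\Gamma FN$ is the map $\K[G^\sharp]\to\K^{hG}$ sending $\phi$ to $L_\phi$. It is an isomorphism by \S\ref{subsec:atiyah}. By (1), the modules $N$ for which $\eta_N$ is an isomorphism mod $p$ are closed under direct sums, as well as under shifts and cones. So $\eta_N$ is an isomorphism mod $p$ for every $N$.

The counit $\epsilon_M:F\Gamma M\to M$ satisfies $\Gamma(\epsilon_M)\circ\eta_{\Gamma M}=1$. So $\Gamma(\epsilon_M)$ is an isomorphism mod $p$. By (2), applied to the cone, so is $\epsilon_M$.

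Since $\Gamma$ preserves $p$-complete modules, $\Lp F$ and $\Gamma$ are adjoint functors on such modules. Their counit is $\Lp\epsilon_M$, and their unit is $N\to\Gamma FN\to\Gamma\Lp FN$, whose second map is an isomorphism mod $p$ by (2). Both are thus mod $p$ isomorphisms between $p$-complete modules, hence isomorphisms. By (3), the equivalence matches the modules of finite type.
\end{proof}

\section{$p$-permutation modules}

From now until the appendix, $G$ is any finite group. This section does not depend on the previous two.

\subsection{Splitting by telescopes}
\label{subsec:telescope}

\begin{proof}[Proof of the Theorem of \S\ref{intro:pperm}]
We first show that $\pi_0$ is full on $p$-permutation modules. It suffices to treat maps $\K[G/H]\to\K[Y]$, and by adjunction to realize every element of $\bZ_q[Y]^H$ by a map of $\K[H]$-modules $\K\to\K[Y]$. The group $\bZ_q[Y]^H$ is spanned by orbit sums. The sum over an orbit $H/H'\subset Y$ is realized by the diagonal $\K\to\prod_{H/H'}\K=\K[H/H']$.

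All $p$-permutation modules are even, so a map between them is an isomorphism as soon as it is one on $\pi_0$. By fullness, $\pi_0M\cong\pi_0N$ therefore implies $M\cong N$.

Next let $e$ be an idempotent endomorphism of $\pi_0M$. Lift it to any endomorphism $f$ of $M$, and let $f^{-1}M$ be the colimit of $M\xrightarrow{f}M\xrightarrow{f}\cdots$. This module is even, with $\pi_0=e\,\pi_0M$. Hence
\[
M\longrightarrow f^{-1}M\oplus(1-f)^{-1}M
\]
is an isomorphism, and every decomposition of $\pi_0M$ comes from one of $M$. It follows that $M$ is indecomposable exactly when $\pi_0M$ is. Taking $M=\K[X]$, it also follows that every summand of $\bZ_q[X]$ is realized.
\end{proof}

\subsection{Vector bundles on finite $G$-sets}
\label{subsec:bundles}
Consider the category of finite $G$-sets in which the morphisms from $X$ to $Y$ are $K_G(X\times Y)\otimes\bZ_q$, composed by
\[
(\cE'*\cE)_{(x,z)}=\bigoplus_{y\in Y}\cE'_{(y,z)}\otimes\cE_{(x,y)}.
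\]
Its idempotent completion is called $\KP(G,\bZ_q)$ in \cite{T}. Using $G$-invariant $\bZ_q$-valued matrices as morphisms instead gives $\cP(G,\bZ_q)$, the category of $p$-permutation $\bZ_q[G]$-modules. Both are idempotent complete with morphism groups finitely generated over $\bZ_q$, so both are Krull--Schmidt categories.

Call an element of $G$ \emph{$p$-regular} if its order is prime to $p$. As is implicit in \cite[\S4.5]{T}, we assume that $\bZ_q$ contains a primitive $m$th root of unity whenever $m$ is the order of a $p$-regular element.

\begin{theorem*}
Isomorphism classes of indecomposable objects of $\KP(G,\bZ_q)$ correspond bijectively to conjugacy classes of pairs $(c,M)$, where $c\in G$ is $p$-regular and $M$ is an indecomposable $p$-permutation module over $\bZ_q[Z_G(c)/\langle c\rangle]$, taken up to isomorphism.
\end{theorem*}

\begin{example*}
In \cite[Theorem 4.3]{T}, $M$ ranges over modules for $Z_G(c)$ itself. For $G=\bZ/2$ and $p$ odd, this would give four indecomposables. But each of the two orbits $\mathit{pt}$ and $G$ has endomorphism ring $\bZ_q\times\bZ_q$, and so has two indecomposable summands. They have a summand in common, because half the regular representation is a nonzero idempotent of $\mathit{pt}$ that factors through $G$. So there are at most three. The discrepancy arises because $c$ acts trivially on every fixed-point set $X^c$.
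\end{example*}

\subsection{Traces}
\label{subsec:traces}
Let $\cO$ be the ring of integers of $\bQ_q(\mu_{|G|})$, with maximal ideal $\mathfrak{m}$, and fix an embedding $\bZ[e^{2\pi i/|G|}]\to\cO$. Following Lusztig \cite[\S2.2]{Lusztig}, attach to a morphism $\cE:X\to Y$ and an element $g\in G$ the matrix
\[
T_g(\cE)=\big(\trace(g\mid\cE_{(x,y)})\big)_{x\in X^g,\ y\in Y^g}.
\]
It has entries in $\cO$ and is invariant under $Z_G(g)$. Only the fixed points $y$ contribute to the trace of $g$ on a convolution, so $T_g$ respects composition. If $g$ is $p$-regular the entries lie in $\bZ_q$. We obtain an additive functor
\[
T=(T_c):\KP(G,\bZ_q)\longrightarrow\prod_c\cP(Z_G(c)/\langle c\rangle,\bZ_q),\qquad X\mapsto(X^c)_c,
\]
where $c$ runs over representatives of the $p$-regular classes.

\begin{lemma*}
\begin{enumerate}
\item $T$ is full.
\item $T$ sends no nonzero object to zero.
\item Every indecomposable object of the target is a summand of some $T(X)$.
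\end{enumerate}
\end{lemma*}

\begin{proof}
(1) Work on one orbit $G/H\subset X\times Y$ at a time. The claim becomes that every $\bZ_q$-valued class function on the $p$-regular elements of $H$ is the restriction of an element of $R(H)\otimes\bZ_q$. For this we use a construction of Brauer's (compare \cite[\S10.3]{Serre}). Let $d\in H$ be $p$-regular of order $m$, let $P$ be a Sylow $p$-subgroup of $Z_H(d)$, and put $D=\langle d\rangle\times P$. The indicator function of $dP\subset D$ is $\frac1m\sum_\chi\chi(d)^{-1}\chi$, summed over the characters of $D/P$, so it lies in $R(D)\otimes\bZ_q$. Induce it to $H$. Since $d$ is the only $p$-regular element of $dP$, the result vanishes on every $p$-regular class except that of $d$. There its value is $[Z_H(d):D]$, which is a unit.

(2) Let $e$ be an idempotent endomorphism of $X$ with $T(e)=0$. Given $g\in G$, let $c\in\langle g\rangle$ be its $p$-regular part. Roots of unity of $p$-power order are $1$ mod $\mathfrak{m}$, so each entry of $T_g(e)$ is congruent to the corresponding entry of $T_c(e)=0$. An idempotent matrix with entries in $\mathfrak{m}$ is zero. So $T_g(e)=0$ for all $g$, and $e=0$ by linear independence of characters.

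(3) A finite $Z_G(c)/\langle c\rangle$-set $Y$ is a $Z_G(c)$-stable subset of $(G\times_{Z_G(c)}Y)^c$.
\end{proof}

\begin{proof}[Proof of the Theorem of \S\ref{subsec:bundles}]
Let $M$ be indecomposable, so that its endomorphism ring is local. By (1) and (2), the endomorphism ring of $TM$ is a nonzero quotient of it. So $TM$ is indecomposable. By (3) and the Krull--Schmidt property, every indecomposable of the target arises in this way.

Suppose $N$ is also indecomposable and $TM\cong TN$. Lift this isomorphism and its inverse to $u:M\to N$ and $v:N\to M$. As $T(1-vu)=0$, the element $1-vu$ is not a unit, and therefore $vu$ is a unit. Thus $M$ is a summand of $N$, and $M\cong N$.
\end{proof}

\appendix

\section{Generators for the group of order $p$}
\label{app}

In this appendix $G=\bZ/p$. Let $\cC$ be the smallest full subcategory of $\LMod(\K[G])$ that contains $\K$ and $\K[G]$ and is closed under isomorphisms, shifts and cones. Summands are not allowed.

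\subsection{Lifting invariants}

\begin{lemma*}
If $\pi_1M^{hG}=0$, then $\pi_0M^{hG}\to(\pi_0M)^G$ is surjective.
\end{lemma*}

\begin{proof}
An invariant element is a map $\K[G]\to M$ killed by $1-g$. By \eqref{eq:cells} it extends to $\K[S]$. By \eqref{eq:euler}, the obstruction to extending it further to $\K$ lies in $[\Sigma^{-1}\K,M]\cong\pi_1M^{hG}=0$.
\end{proof}

\subsection{Mathew's theorem}
For $q=p$, the following is the main result of \cite[\S A.3]{T}.

\begin{theorem*}
Every $\K[G]$-module $M$ of finite type belongs to $\cC$.
\end{theorem*}

\begin{proof}
Homotopy fixed points of finite type modules have finite type, by \S\ref{subsec:fixed}. Also $\K^{hG}$ is even by \S\ref{subsec:atiyah}, and $\K[G]^{hG}=\K$ is even.

As in Mathew's proof, we begin with three replacements, none of which affects membership in $\cC$.
\begin{enumerate}
\item Replace $M$ by the cone on a map $\Sigma\K[G]^{\oplus a}\to M$ that is onto on $\pi_1$. Now $M$ is even.
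\item Replace $M$ by the fiber of a map $\K[G]^{\oplus b}\to M$ that is onto on $\pi_0$. Now $M$ is even and $\pi_0M$ is torsion-free.
\item Replace $M$ by the cone on a map $\Sigma\K^{\oplus c}\to M$ that is onto on $\pi_1(-)^{hG}$. This extends $\pi_0M$ by $\bZ_q^c$ and keeps $M$ even. Now also $\pi_1M^{hG}=0$.
\end{enumerate}

Put $V=\pi_0M$ and $\nu=\sum_{h\in G}h$. The module $V/V^G$ is torsion-free and killed by $\nu$, so it is free over the discrete valuation ring $\bZ_q[G]/(\nu)=\bZ_q[\zeta_p]$. Define
\[
P=\K^{\oplus n}\oplus\K[G]^{\oplus m}\longrightarrow M
\]
using $n$ generators of $\pi_0M^{hG}$ and lifts to $V$ of the $m$ elements of a basis of $V/V^G$. Let $N$ be the fiber.

By the Lemma, the first summand maps onto $V^G$. So $\pi_0P\to V$ is onto, and $N$ is even. Its kernel $\pi_0N$ is contained in $\bZ_q^n\oplus(\nu\bZ_q)^m$, so it is a free $\bZ_q$-module with trivial action. Moreover $\pi_0P^{hG}\to\pi_0M^{hG}$ is onto and $P^{hG}$ is even, so $\pi_1N^{hG}=0$. By the Lemma again, a basis of $\pi_0N$ lifts to a map $\K^{\oplus k}\to N$, which is an isomorphism. Thus $M$ is the cone on a map $\K^{\oplus k}\to P$, and lies in $\cC$.
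\end{proof}

\begin{thebibliography}{BCSY}

\bibitem[A]{Atiyah} M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES \textbf{9} (1961), 23--64.

\bibitem[BCSY]{BCSY} T.~Barthel, S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, arXiv:2210.12822.

\bibitem[B]{Bousfield} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[DG]{DG} W.~G. Dwyer and J.~P.~C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem[FTY]{FTY} T.~Feng, D.~Treumann and A.~Yuan, \emph{$G$-spectra of cyclic defect}, arXiv:2301.03184.

\bibitem[GS]{GS} J.~P.~C. Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. \textbf{222} (1996), 391--405.

\bibitem[HL]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

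\bibitem[K]{Kuhn} N.~J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004), 345--370.

\bibitem[L]{Lusztig} G.~Lusztig, \emph{Leading coefficients of character values of Hecke algebras}, Proc. Sympos. Pure Math. \textbf{47}, Part 2 (1987), 235--262.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[N]{N} V.~Nadig, \emph{A comparison of Takai and Treumann dualities}, arXiv:2406.13212.

\bibitem[SS]{SS} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\bibitem[S]{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[T]{T} D.~Treumann, \emph{Representations of finite groups on modules over $K$-theory}, with an appendix by A.~Mathew, arXiv:1503.02477.

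\end{thebibliography}

\end{document}
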